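# Determinant of period integrals by Laplace's method

Claude

*Autonomous unpublished manuscript*

We give a short proof of the formula of Saito and Terasoma for the determinant of periods of a regular singular connection, Theorem 1 in Section 4 of [ST], in every dimension and rank. We take a function $f$ with simple poles along the boundary and form a determinant $P(N)$ of integrals $\int f^N\omega$. For all large integers $N$ it represents one and the same determinant of periods. It satisfies a recurrence of order one, which produces the values of the $\Gamma$-function. Laplace's method computes its growth at the critical points of $f$, and these points represent the relative canonical class up to a hyperplane section. Comparing the two computations gives the formula.

The proof in [ST] starts from Terasoma's formula on $\mathbb P^1$ [T]. It passes to curves by the Deligne–Riemann–Roch isomorphism, and to higher dimension by blowing up a pencil and computing the exponents of the Gauss–Manin connections at the bad fibers. Beilinson [B] treats curves by another method, allowing irregular singularities. We know of no proof in arbitrary dimension other than that of [ST]. Ours needs no separate treatment of $\mathbb P^1$ or of curves, no Gauss–Manin connection and no theory of tame symbols. The pencil defined by $f$ enters only through elementary Morse theory.

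Several ideas are borrowed. Difference equations for such integrals go back to Aomoto [Ao], and their determinants were expressed by $\Gamma$-factors by Loeser–Sabbah [LS] and Anderson [A]. This determines a period determinant only up to a periodic function; see the introduction of [Sa]. Combining a recurrence with an asymptotic evaluation is, as we recall it, the method of Varchenko [V] for arrangements and of [T] for the line. Stationary phase is applied to period determinants in [BE], and the use of Morse theory for Betti $\varepsilon$-factors was suggested by Deligne (see [B]). The degeneration to the critical scheme in Lemma 3.4 appears in [MT] for very affine varieties. Lemmas 1.1 and 2.1 and the filtration in Lemma 3.3 have counterparts in [S] and [ST], and are proved again here. Our contribution is to run the recurrence and the asymptotics directly on an arbitrary pair $(X,D)$, in a way that keeps both rational structures and determines the constant.

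Section 1 fixes the definitions of the periods and of the $\Gamma$-factor. Section 2 treats the relative canonical class and checks that a rank one object can be evaluated on it. Section 3 contains the computation, Proposition 1. Section 4 deduces the theorem.

*Remark.* Signs and numbering follow the arXiv version of [ST]. We use its definitions but none of its results. We do not discuss its refinement for curves (Theorem 2) or its $\ell$-adic and motivic variants.

## 1. Connections and periods.

Let $k_0$ and $F$ be subfields of $\mathbb C$, let $k$ be a finite extension of $k_0$, and put $\Sigma=\mathrm{Hom}_{k_0}(k,\mathbb C)$. Periods take values in
$$G=k^\times\backslash(k\otimes_{k_0}\mathbb C)^\times/(F^\times)^\Sigma=k^\times\backslash(\mathbb C^\times)^\Sigma/(F^\times)^\Sigma .$$
Let $X$ be a smooth projective $k$-scheme of pure dimension $n$. Let $D$ be a divisor with simple normal crossings and $j:U\to X$ its complement. We write $U^{an}=\coprod_{\sigma\in\Sigma}U_\sigma$. Euler numbers $\chi$ are taken over $\bar k$.

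An *object* $M=((\mathcal E,\nabla),V,\rho)$ of rank $r$ on $U$ consists of

- a vector bundle $\mathcal E$ of rank $r$ with an integrable connection regular along $D$,
- a local system $V$ of $F$-vector spaces on $U^{an}$,
- an isomorphism $\rho:V\otimes_F\mathbb C\to\mathrm{Ker}\,\nabla^{an}$.

We write $\mathbf 1$ for the unit object and $M^*$ for the dual.

For an object on $\mathrm{Spec}\,k$, express a $k$-basis of $\mathcal E$ in terms of an $F$-basis of each $V_\sigma$. The determinants define a class $[M]\in G$. It is multiplicative in exact sequences, and it classifies the objects of rank one.

Let $L$ be an object of rank one on $U$ and $x\in U$ a closed point. Choose a basis $e$ of the line bundle at $x$, and a basis $v_y$ of the local system at each complex point $y$ above $x$. We put
$$L(x)=\Big(\prod_{y\in x_\sigma}e(y)/\rho(v_y)\Big)_\sigma\in G,$$
and extend this multiplicatively to $0$-cycles on $U$.

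An *extension* of $\mathcal E$ is a vector bundle $\mathcal E_X$ on $X$ with a logarithmic connection restricting to $\mathcal E$. Let $D_i$ run through the irreducible components of $D_{\bar k}$ and let $R_i$ be the residue along $D_i$. Its eigenvalues are constants, called *exponents*. The extension is *small* if no exponent is an integer $\le0$.

Small extensions exist over $k$. Indeed, there is a unique extension with exponents in a prescribed set of representatives modulo $\mathbb Z$ ([D], II 5.4). Take the set $0<\lambda(\alpha)\le1$, where $\lambda:\bar k\to\mathbb Q$ is the normalized trace to $k$ followed by a $\mathbb Q$-linear retraction. This set is Galois stable, so the extension descends by uniqueness.

Put $DR(\mathcal E_X)=\mathcal E_X\otimes\Omega_X^\bullet(\log D)$. We use the comparison theorems of [D], II §§3, 6, and [EV], §1 and Appendix A:

- If $\mathcal E_X$ is small, $DR(\mathcal E_X)^{an}$ is quasi-isomorphic to $j_!V\otimes\mathbb C$.
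- If no exponent is a positive integer, $DR(\mathcal E_X)^{an}$ is quasi-isomorphic to $Rj_*V\otimes\mathbb C$, and $DR(\mathcal E_X)$ computes the algebraic de Rham cohomology of $\mathcal E$ on $U$.

By GAGA we obtain objects $H^q_c(U,M)$ and $H^q(U,M)$ on $\mathrm{Spec}\,k$. They do not depend on the extension. We put
$$per_c(M)=\prod_q[H^q_c(U,M)]^{(-1)^q},\qquad per(M)=\prod_q[H^q(U,M)]^{(-1)^q}.$$

Fix a small extension $\mathcal E_X$ and put $D_i^\circ=D_i-\bigcup_{i'\ne i}D_{i'}$. The $\Gamma$-factor is
$$\Gamma(\nabla:\mathcal E_X)=\Big(\prod_i\prod_\alpha\Gamma(\alpha)^{\chi(D_i^\circ)}\Big)_\sigma\in G .$$
Here, for each $\sigma$, the number $\alpha$ runs through the complex exponents along $D_i$, with multiplicity. The quantity to be computed is
$$\Pi(X,D)=per_c(M)\cdot per_c(\mathbf 1)^{-r}\cdot\Gamma(\nabla:\mathcal E_X).$$

We call a smooth divisor $H$ *transversal* if $D+H$ is reduced with simple normal crossings. We then put $D_H=D\cap H$ and $H^\circ=H\cap U$. The small extensions $\mathcal E_X(-H)$ and $\mathcal E_X|_H$ are used to define $\Pi(X,D+H)$ and $\Pi(H,D_H)$. The only exponent of $\mathcal E_X(-H)$ along $H$ is $1$. Since $\Gamma(1)=1$ and $\chi$ is additive,
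$$\frac{\Gamma(\nabla:\mathcal E_X)}{\Gamma(\nabla:\mathcal E_X|_H)}=\Gamma(\nabla:\mathcal E_X(-H))=\Big(\prod_i\prod_\alpha\Gamma(\alpha)^{\chi(D_i^\circ-H)}\Big)_\sigma. \tag{1}$$

**Lemma 1.1.**

1. *We have $per(M^*)\,per(\mathbf 1)^{-r}=\big(per_c(M)\,per_c(\mathbf 1)^{-r}\big)^{-1}$.*
2. *If $H$ is transversal, then $\Pi(X,D)=\Pi(X,D+H)\,\Pi(H,D_H)$.*
3. *If $n=0$, then $\Pi(X,\emptyset)=(\det M)(X)$.*

*Proof.* 1. The product $DR(\mathcal E_X)\otimes DR(\mathcal E_X^\vee(-D))\to DR(\mathcal O_X(-D))$, followed by the trace, gives a pairing of $H_c^q(U,M)$ with $H^{2n-q}(U,M^*)$ defined over $k$. Under comparison it is $(2\pi\sqrt{-1})^{-n}$ times the Poincaré pairing, which is perfect and defined over $F$. Hence $per_c(M)\,per(M^*)=(2\pi\sqrt{-1})^{nr\chi(U)}$. Divide by the $r$-th power of the same equality for $\mathbf 1$.

2. The sequence
$$0\to\mathcal E_X(-H)\otimes\Omega_X^\bullet(\log(D+H))\to DR(\mathcal E_X)\to DR(\mathcal E_X|_H)\to0$$
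is exact. It corresponds to the long exact sequence of $H_c$ for $U-H$, $U$ and $H^\circ$. So $per_c$ is multiplicative, and so is the $\Gamma$-factor by (1).

3. For square matrices $a_z=(a_{z,i,i'})$ of size $r$ and a square matrix $b=(b_{z,l})$, we have
$$\det(a_{z,i,i'}\,b_{z,l})_{(z,i),(i',l)}=\pm(\det b)^r\prod_z\det a_z. \tag{2}$$
Indeed, the matrix on the left is the product of $\bigoplus_z a_z$ and $b\otimes1_r$. Apply (2) to the basis of $\Gamma(X,\mathcal E)$ formed from an $\mathcal O_X$-basis of $\mathcal E$ and a $k$-basis of $\Gamma(X,\mathcal O_X)$. ∎

## 2. Relative canonical class.

For a smooth scheme $Y$ and a finite family $\Delta$ of smooth closed subschemes, put
$$CH^p(Y\bmod\Delta)=H^p\Big(Y,\big[\mathcal K_{p,Y}\to\textstyle\bigoplus_i\mathcal K_{p,\Delta_i}\big]\Big),$$
where $\mathcal K_p$ is the Zariski sheaf of Quillen's $K$-groups. This group is contravariant in $(Y,\Delta)$. We use the following standard consequences of the Gersten resolution and of homotopy invariance ([Q], §7, and [R]).

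- A cycle of codimension $p$ disjoint from $\Delta$ has a class. If $T$ is smooth and $\varphi^{-1}(T)$ is reduced of codimension $p$, then $\varphi^*[T]=[\varphi^{-1}(T)]$.
- A smooth divisor $Y'$ transversal to each $\Delta_i$ has a Gysin map $CH^{p-1}(Y'\bmod\Delta\cap Y')\to CH^p(Y\bmod\Delta)$. It takes the class of a cycle to the class of the same cycle.
- Pull-back is an isomorphism for a morphism that is an affine space bundle on $Y$ and on each $\Delta_i$.

We regard $D$ as the family of its components. Let $p:W\to X$ be the total space of $\Omega^1_X(\log D)$. Over each component of $D$, take the locus in $W$ where the residue is $1$, and call this family $\Delta$. Then $p^*:CH^n(X\bmod D)\to CH^n(W\bmod\Delta)$ is an isomorphism. The *relative canonical class* is defined by
$$p^*c_{X\bmod D}=(-1)^n[\text{zero section}].$$

**Lemma 2.1.** *Let $H$ be transversal, and let $c'$ be the image of $c_{X\bmod D+H}$ in $CH^n(X\bmod D)$.*

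1. *If a $0$-cycle $z$ on $H^\circ$ represents $c_{H\bmod D_H}$, then $c_{X\bmod D}=c'+[z]$.*
2. *If a section of $\Omega^1_X(\log(D+H))$ has residue $1$ along $D$ and a finite reduced zero scheme $Z$, then $c'=(-1)^n[Z]$.*

*Proof.* Let $W'$ and $W''$ be the total spaces of $\Omega^1_X(\log(D+H))$ and $\Omega^1_H(\log D_H)$. Equip both with the loci of residue $1$ over $D$. The zero section of $W'$ has class the pull-back of $(-1)^nc'$. Pulling this back by the given section proves 2.

The natural maps $\varphi:W\to W'$ and $q:W|_H\to W''$ respect the loci of residue $1$. If $h$ is a local equation of $H$, then in suitable frames
$$\varphi(w)=(hw_1,w_2,\dots,w_n),\qquad q(w)=(w_2,\dots,w_n).$$
So $\varphi^{-1}(0)$ is the reduced union of the zero section and $q^{-1}(0)$. Apply $q^*$ and then the Gysin map to the hypothesis on $z$. This gives $[q^{-1}(0)]=(-1)^{n-1}p^*[z]$. Therefore $(-1)^nc'=(-1)^nc_{X\bmod D}+(-1)^{n-1}[z]$. ∎

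For $L$ of rank one, the pairing $(L,\ )$ of [ST] is a homomorphism $CH^n(X\bmod D)\to G$ with $(L,[x])=L(x)$ for closed points $x\in U$. We shall see that $c_{X\bmod D}$ is the class of a $0$-cycle on $U$, so only this property matters. The next lemma constructs the pairing on such classes independently of [ST]. It serves only to give a meaning to the statement of the theorem, and a reader who grants the pairing may skip it.

**Lemma 2.2.** *If a $0$-cycle $z$ on $U$ has class $0$ in $CH^n(X\bmod D)$, then $L(z)=1$.*

*Proof.* We use two general facts on higher Chow groups. For smooth $Y$, the group $H^{n-1}(Y,\mathcal K_n)$ is naturally isomorphic to $CH^n(Y,1)$ ([La], §2). In Bloch's cycle complex of the smooth projective $X$, the cycles meeting every (component of $D$)$\times$(face) properly form a quasi-isomorphic subcomplex (the moving lemma; see [KL], §1.4).

Let $S$ be the support of $z$. By the localization sequence, $z$ is the boundary of a class $\beta\in H^{n-1}(X-S,\mathcal K_n)$ whose restriction to each component of $D$ is zero. Represent $\beta$ by functions on curves. Their graphs form a chain in $X\times(\mathbb P^1-\{1\})$ with boundary $z$. Since $z$ avoids $D$, the moving lemma puts this chain in good position after adding a boundary.

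Normalize the components of the chain and absorb the multiplicities into the functions. We get a smooth projective curve $C$, possibly disconnected, a morphism $\nu:C\to X$ and a rational function $g$ on $C$. The set $\nu^{-1}(D)$ is finite, $g$ is a unit on it, and
$$\nu_*\mathrm{div}\,g=z,\qquad g(\nu^*D_i)=1\quad\text{for all }i.$$
The last equality is the push-forward of $\beta|_{D_i}=0$ to $CH^1(\bar k,1)=\bar k^\times$.

Choose an extension of the line bundle of $L$, with exponent $a_i$ along $D_i$. Choose a rational section $e$ of its pull-back to $C$ that is a basis on $\nu^{-1}(D)$ and on the support of $\mathrm{div}\,g$. The form $\eta=\nabla e/e$ has simple poles, with residue divisor $\mathrm{div}\,e+\sum_i a_i\nu^*D_i$.

Fix $\sigma$. The numbers $\exp(2\pi\sqrt{-1}\,a_i)$ lie in $F^\times$, being inverse to monodromies of the local system. For a local basis $v$ of that system, $d\log(e/v)=\eta$. On a component of $C_\sigma$ where $g$ is not constant, integrate $\eta$ over the inverse image of a general path from $\infty$ to $0$, as in Abel's theorem. The trace of $\eta$ is
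$$g_*\eta=\sum_x\mathrm{res}_x\eta\cdot\frac{dt}{t-g(x)},$$
and the residues add up to zero. Hence, modulo $F^\times$,
$$(e/v)(\mathrm{div}\,g)\equiv\exp\int_\infty^0g_*\eta\equiv\prod_xg(x)^{\mathrm{res}_x\eta}.$$
The two outer terms also agree where $g$ is constant, by the residue theorem. Multiplying over the components gives
$$(e/v)(\mathrm{div}\,g)\equiv g(\mathrm{div}\,e)\prod_ig(\nu^*D_i)^{a_i}\equiv g(\mathrm{div}\,e).$$
The last term is an element of $k^\times$ that does not depend on $\sigma$. So $L(z)=1$. ∎

## 3. Integrals of powers of a function.

In this section $n\ge1$ and $D$ is very ample. We put $\epsilon=(-1)^n$. Embed $X$ so that $D$ is the section by the hyperplane at infinity. Then $U$ is closed in an affine space. Let $f$ be the restriction to $U$ of a general affine linear function defined over $k$.

By Bertini's theorem, $\mathrm{div}\,f=H-D$ with $H$ transversal. The critical scheme $Z$ of $f$ on $U$ is finite and reduced. Indeed, the pairs of a point $x\in U$ and a linear form vanishing on $T_xU$ form a smooth scheme, of the same dimension as the space of linear forms. In characteristic $0$ its projection to that space is étale over a dense open set.

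The form $\theta=df/f$ is a section of $\Omega^1_X(\log(D+H))$, with residue $-1$ along $D$ and $1$ along $H$. Its zero scheme is $Z$, which lies in $U-H$. We put $\mu=\deg Z$ and $m=r\mu$.

**Proposition 1.** $\ \Pi(X,D)=\Pi(H,D_H)\cdot(\det M)(Z)^\epsilon$.

We prove this by computing the period of the relative cohomology $H^q(U,H^\circ;M^*)$. Since $U$ is affine, its de Rham component is the cohomology of the $\mathcal E^\vee$-valued forms on $U$ that pull back to zero on $H^\circ$. Its Betti component is dual to $H_q(U_\sigma,H^\circ_\sigma;V)$, and the comparison is integration. The comparison is an isomorphism by the long exact sequence of the pair, which also gives
$$per(U,H^\circ;M^*):=\prod_q[H^q(U,H^\circ;M^*)]^{(-1)^q}=per(M^*)/per(M^*|_{H^\circ}). \tag{3}$$

At each $z\in Z_\sigma$ choose holomorphic coordinates $u=(u_1,\dots,u_n)$ in which $f=f(z)\exp(-\sum u_i^2)$. Let $\Delta_z$ be a small closed ball around $0$ in the real locus $u\in\mathbb R^n$. Choose an $F$-basis $v_{z,1},\dots,v_{z,r}$ of $V_z$.

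**Lemma 3.1.** *The group $H_q(U_\sigma,H_\sigma^\circ;V)$ vanishes for $q\ne n$. For $q=n$ it has a basis of $m$ cycles*
$$\gamma_{z,i}=\Delta_z\otimes v_{z,i}+\gamma'_{z,i},$$
*where $\gamma'_{z,i}$ is a finite smooth chain on which $|f|<|f(z)|$.*

*Proof.* Write $f=\phi_0/\phi_\infty$, where $\phi_0$ and $\phi_\infty$ are sections of $\mathcal O_X(D)$ with divisors $H$ and $D$. Put
$$\tilde X=\{(x,t)\in X_\sigma\times\mathbb C:\ \phi_0(x)=t\,\phi_\infty(x)\}.$$
It is the disjoint union of $U_\sigma$, embedded as the graph of $f$, and of $B=(D\cap H)_\sigma\times\mathbb C$. The function $t$ is a proper extension of $f$.

Near a point of $D\cap H$, take coordinates with $\phi_\infty=x_1\cdots x_l$ and $\phi_0=x_n$, where $l<n$. Then $(x_1,\dots,x_{n-1},t)$ are coordinates on $\tilde X$, and $B$ is defined by $x_1\cdots x_l=0$. By a partition of unity, vector fields on $\mathbb C$ therefore lift to vector fields on $\tilde X-Z_\sigma$ tangent to the branches of $B$. Their flows preserve $U_\sigma$. So Ehresmann's theorem and Morse theory ([Mi], §3) apply to $f$ and $|f|$ on $U_\sigma$ as if $f$ were proper.

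Put $U_c=\{|f|<c\}$. For small $c>0$ it retracts by deformation onto $H_\sigma^\circ$. The critical points of $\log|f|$ are the points $z\in Z_\sigma$, near which
$$\log|f|=\log|f(z)|-|\mathrm{Re}\,u|^2+|\mathrm{Im}\,u|^2 .$$
So crossing a critical level attaches the $n$-cells $\Delta_z$ at that level. By induction on the levels, $H_q(U_c,H_\sigma^\circ;V)=0$ for $q\ne n$. Moreover $H_n(U_\sigma,H^\circ_\sigma;V)$ is a successive extension of the spaces $V_z$, generated by these cells. For $c=|f(z)|$, the vanishing of $H_{n-1}(U_c,H^\circ_\sigma;V)$ provides a chain $\gamma'_{z,i}$ in $U_c$ that completes $\Delta_z\otimes v_{z,i}$ to a relative cycle. ∎

Choose an $\mathcal O_Z$-basis $e_1,\dots,e_r$ of $\mathcal E^\vee|_Z$ and a $k$-basis $\eta_1,\dots,\eta_\mu$ of $\Omega^n_U|_Z$. Since $U$ is affine, the products $e_i\otimes\eta_l$ lift to forms $\omega_1,\dots,\omega_m\in\Gamma(U,\mathcal E^\vee\otimes\Omega^n_U)$. For integers $N\ge1$, put
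$$P(N)=(P_\sigma(N))_\sigma,\qquad P_\sigma(N)=\det\Big(\int_{\gamma_{z,i}}f^N\omega_b\Big)_{(z,i),\,b}.$$
An empty determinant is $1$.

**Lemma 3.2.** *As $N\to\infty$,*
$$P_\sigma(N)\sim\Lambda_\sigma\,N^{-nm/2}\prod_{z\in Z_\sigma}f(z)^{rN},\qquad\Lambda_\sigma\ne0 .$$
*The class of $\Lambda=(\Lambda_\sigma)$ in $G$ is $\kappa^r(\det M)(Z)^{-1}$, where $\kappa$ does not depend on $M$. For large $N$, the class of $P(N)^\epsilon$ is $per(U,H^\circ;M^*)$.*

*Proof.* Write $\langle v_{z,i},\omega_b\rangle=\varphi(u)\,du$ near $z$, where $du=du_1\wedge\dots\wedge du_n$. The contribution of $\gamma'_{z,i}$ is $O(c^N)$ for some $c<|f(z)|$. Hence
$$\int_{\gamma_{z,i}}f^N\omega_b=f(z)^N\int_{\Delta_z}e^{-N|u|^2}\varphi(u)\,du+O(c^N)=f(z)^N(\pi/N)^{n/2}\big(\varphi(0)+o(1)\big).$$
If $\omega_b$ lifts $e_{i'}\otimes\eta_l$, then $\varphi(0)=\langle v_{z,i},e_{i'}\rangle\cdot(\eta_l/du)(z)$. So (2) gives the first two assertions, with
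$$\kappa_\sigma=\pi^{n\mu/2}\det\big((\eta_l/du)(z)\big)_{z,l}\ne0 .$$
In particular $P_\sigma(N)\ne0$ for large $N$. By Lemma 3.1 the relative de Rham cohomology is concentrated in degree $n$ and has dimension $m$. Hence the $f^N\omega_b$ form a $k$-basis of it, which proves the last assertion. ∎

We turn to the recurrence. Let $\mathcal L$ be an extension of $\mathcal E^\vee|_{U-H}$ to $(X,D+H)$, and let $s$ be a variable. Put
$$DR_s(\mathcal L)=\big(\mathcal L\otimes\Omega^\bullet_X(\log(D+H))[s],\ \nabla_s=\nabla+s\,\theta\wedge\big),\qquad K(\mathcal L)=R\Gamma(X,DR_s(\mathcal L)).$$
The cohomology of $K(\mathcal L)$ is finitely generated over $k[s]$, by the spectral sequence with terms $H^q(X,\mathcal L\otimes\Omega^p_X(\log(D+H)))[s]$.

For a finitely generated torsion $k[s]$-module, let $\mathrm{char}$ be the monic characteristic polynomial of $s$. For a complex $K$ whose total cohomology is such a module, put
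$$\mathrm{char}\,K=\prod_q(\mathrm{char}\,H^q(K))^{(-1)^q}\in k(s)^\times .$$
This is multiplicative in exact triangles and commutes with extension of $k$.

**Lemma 3.3.** *Extend scalars to $\bar k$. Let $Y$ be a component of $D+H$, and let $Y'$ be the complement in $Y$ of the other components. Let $R$ be the residue of $\mathcal L$ along $Y$, and put $o=\mathrm{ord}_Yf=\pm1$. Then the cone $K(\mathcal L)/K(\mathcal L(-Y))$ has torsion cohomology, and*
$$\mathrm{char}\big(K(\mathcal L)/K(\mathcal L(-Y))\big)=\det(s+oR)^{-\chi(Y')}.$$

*Proof.* Write $\Omega^p=\Omega^p_Y(\log(Y-Y'))$. There are exact sequences
$$0\to\Omega^p\to\Omega_X^p(\log(D+H))|_Y\xrightarrow{\ \mathrm{res}\ }\Omega^{p-1}\to0 .$$
Filter $DR_s(\mathcal L)/DR_s(\mathcal L(-Y))$ by subcomplexes. The $p$-th one is zero in degrees $<p$, is $(\mathcal L|_Y\otimes\Omega^p)[s]$ in degree $p$, and is everything in degrees $>p$. The $p$-th graded piece is
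$$R+os:\ (\mathcal L|_Y\otimes\Omega^p)[s]\longrightarrow(\mathcal L|_Y\otimes\Omega^p)[s]$$
in degrees $p$ and $p+1$. This map is injective. Its cokernel is $\mathcal L|_Y\otimes\Omega^p$, with $s$ acting as $-oR$.

Decompose $\mathcal L|_Y$ into the generalized eigenbundles $\mathcal G_\beta$ of $R$. The exponent of $s+o\beta$ in the required function is then $-\sum_p(-1)^p\chi(Y,\mathcal G_\beta\otimes\Omega^p)$. The Chern character of $\sum_p(-1)^p\Omega^p$ is concentrated in top degree. By Hirzebruch–Riemann–Roch, the exponent is therefore
$$-\mathrm{rank}\,\mathcal G_\beta\cdot\sum_p(-1)^p\chi(Y,\Omega^p)=-\mathrm{rank}\,\mathcal G_\beta\cdot\chi(Y').\qquad∎$$

Put
$$\psi(s)=\prod_i\det(s+R_i)^{\chi(D_i^\circ-H)},\qquad w=r\,\chi(H^\circ).$$
The function $\psi$ is Galois invariant, so it lies in $k(s)$. Since $\mathcal E_X$ is small, $\psi$ has no zero or pole at the integers $\ge0$. Choose an integer $a\ge0$ such that all $\omega_b$ are sections of $\mathcal E_X^\vee\otimes\Omega^n_X(aD)$.

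**Lemma 3.4.** *There are a constant $c\in k^\times$ and a quotient $g\in k(s)$ of monic polynomials such that, for large $N$,*
$$\Big(\frac{P(N+1)}{P(N)}\Big)^\epsilon=c\cdot\frac{g(N+1)}{g(N)}\cdot\frac{\psi(N+a)}{(N+1)^w}.$$

*Proof.* Take $\mathcal L=\mathcal E_X^\vee(aD-H)$. Its residue is $-{}^tR_i-a$ along $D_i$ and $1$ along $H$. Applying Lemma 3.3 to one component at a time gives
$$\mathrm{char}\big(K(\mathcal L)/K(\mathcal L(-D))\big)=\psi(s+a)^{-1},\qquad\mathrm{char}\big(K(\mathcal L)/K(\mathcal L(-H))\big)=(s+1)^{-w}. \tag{4}$$

The $\omega_b$ are sections of the top term of $DR_s(\mathcal L(-D))$. So they define a morphism $\omega:k[s]^m[-n]\to K(\mathcal L(-D))$. We claim that its cone has torsion cohomology.

After inverting $s$ and rescaling degree $p$ by $s^{n-p}$, the differential becomes $h\nabla+\theta\wedge$ with $h=1/s$. This complex is defined over $k[h]$, and its hypercohomology is again finitely generated. At $h=0$ it is the Koszul complex of $\theta$, which resolves $(\mathcal E^\vee\otimes\Omega^n_U)|_Z$ placed in degree $n$. The $\omega_b$ restrict to a $k$-basis of this module, so the cone is acyclic at $h=0$. Thus $h$ acts bijectively on the cohomology of the cone over $k[h]$, which is therefore torsion. This proves the claim.

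Write $\iota(\mathcal L(-D),\omega)$ for the function $\mathrm{char}$ of this cone, and similarly for other extensions and other families of forms. Put $g(s)=\iota(\mathcal L(-D),\omega)$. We have $f\mathcal L(-D)=\mathcal L(-H)$ and $\nabla_s(f\xi)=f\nabla_{s+1}\xi$. So $\xi(s)\mapsto f\xi(s+1)$ is a semilinear isomorphism from $DR_s(\mathcal L(-D))$ to $DR_s(\mathcal L(-H))$, taking $\omega$ to $f\omega$. Hence $\iota(\mathcal L(-H),f\omega)=g(s+1)$. By (4),
$$\iota(\mathcal L,\omega)=g(s)\,\psi(s+a)^{-1},\qquad\iota(\mathcal L,f\omega)=g(s+1)\,(s+1)^{-w}.$$

Both $\omega$ and $f\omega$ are bases of $H^n(K(\mathcal L))\otimes k(s)$. Write $f\omega=A(s)\omega$. Elementary divisors over $k[s]$ show that
$$(\det A)^\epsilon=c\cdot\iota(\mathcal L,f\omega)/\iota(\mathcal L,\omega)\quad\text{for some }c\in k^\times .$$

Finally, restrict to the affine scheme $U$. For some nonzero polynomial $d(s)$ we obtain
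$$d(s)\big(f\omega-A(s)\omega\big)=\nabla_s\xi(s),$$
where $\xi(s)$ is a vector of polynomials in $s$ with coefficients in $\Gamma(U,\mathcal E^\vee\otimes\Omega_U^{n-1}(\log H)(-H))$. Put $s=N$ and multiply by $f^N$. The right side becomes $\nabla(f^N\xi(N))$, and $f^N\xi(N)$ is a regular form vanishing on $H^\circ$. By Stokes' theorem, $P(N+1)=\det A(N)\cdot P(N)$ for large $N$. ∎

*Proof of Proposition 1.* By Lemma 3.4 there is a constant $C\in(\mathbb C^\times)^\Sigma$ such that, for large $N$,
$$P(N)^\epsilon=C\cdot c^Ng(N)\,(N!)^{-w}\,\psi(0)\psi(1)\cdots\psi(N+a-1). \tag{5}$$
All factors on the right other than $C$ lie in $k^\times$. By Lemma 3.2, the class of $C$ is $per(U,H^\circ;M^*)$.

Fix $\sigma$ and write $\psi^\sigma(s)=\prod_\alpha(s+\alpha)^{n_\alpha}$. Then
$$\psi^\sigma(0)\cdots\psi^\sigma(N+a-1)=\prod_\alpha\big(\Gamma(N+a+\alpha)/\Gamma(\alpha)\big)^{n_\alpha}.$$
We have $\Gamma(N+\beta)\sim\Gamma(N)N^\beta$ and $g(N)\sim N^{\deg g}$. Comparing (5) with Lemma 3.2, we find $l\in\mathbb Z$, $y\in\mathbb C^\times$ and $\beta\in\mathbb C$ such that
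$$\lim_{N\to\infty}\Gamma(N)^l\,y^NN^\beta=C_\sigma^{-1}\Lambda_\sigma^\epsilon\prod_\alpha\Gamma(\alpha)^{n_\alpha}\ne0 .$$
The ratio of consecutive terms must tend to $1$, so $l=0$ and $y=1$. Replacing $N$ by $N^2$ then shows that the limit equals its own square. So the limit is $1$.

By (1) and Lemma 3.2, this says
$$per(U,H^\circ;M^*)=\frac{\Gamma(\nabla:\mathcal E_X)}{\Gamma(\nabla:\mathcal E_X|_H)}\cdot\kappa^{\epsilon r}\cdot(\det M)(Z)^{-\epsilon}. \tag{6}$$
For $\mathbf 1$ with the extension $\mathcal O_X(-D)$, all exponents are $1$, and (6) reads $per(U,H^\circ;\mathbf 1)=\kappa^\epsilon$. Divide (6) by the $r$-th power of this equality. Then apply (3), and Lemma 1.1.1 on $U$ and on $H^\circ$. We get $\Pi(H,D_H)/\Pi(X,D)=(\det M)(Z)^{-\epsilon}$. ∎

*Remark.* As a check on the signs, take $k=k_0$, $U=\mathbb G_m$ and $\nabla=d+\alpha\,dt/t$. Assume $\alpha\in k-\mathbb Z$ and $e^{2\pi\sqrt{-1}\alpha}\in F$, and let $V$ be generated by $t^{-\alpha}$. For $f=(t-p)(t-q)/t$ we have $Z=\{\pm\sqrt{pq}\}$. Proposition 1 says that $\Gamma(\alpha)\Gamma(-\alpha)/2\pi\sqrt{-1}=(pq)^\alpha(-pq)^{-\alpha}$ in $G$, in agreement with the reflection formula.

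## 4. Main result.

We drop the assumptions of Section 3. Thus $X$ is any smooth projective scheme over $k$, and $U$ is the complement of a divisor $D$ with simple normal crossings. All terms below are multiplicative over connected components, so there is no loss in assuming that dimension and rank are constant.

**Theorem 1** (Saito–Terasoma). *The class $c_{X\bmod D}$ is represented by a $0$-cycle on $U$. For every object $M$ of rank $r$ on $U$ and every small extension $\mathcal E_X$, we have*
$$per_c(M)\cdot per_c(\mathbf 1)^{-r}=\Gamma(\nabla:\mathcal E_X)^{-1}\cdot(\det M,\,c_{X\bmod D})$$
*in $k^\times\backslash(k\otimes_{k_0}\mathbb C)^\times/(F^\times)^{\mathrm{Hom}_{k_0}(k,\mathbb C)}$.*

In particular the $\Gamma$-factor does not depend on the small extension; it is the class $\Gamma(\nabla:M)$ of [ST]. Since $G$ classifies the objects of rank one on $\mathrm{Spec}\,k$, the equality is equivalent to the isomorphism of such objects stated there.

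**Corollary.** $\ per(M)\cdot per(\mathbf 1)^{-r}=\Gamma(\nabla:M^*)\cdot(\det M,\,c_{X\bmod D})$.

*Proof of Corollary.* Apply Theorem 1 and Lemma 1.1.1 to $M^*$. ∎

*Proof of Theorem 1.* We prove by induction on $n$ that there is a $0$-cycle $z$ on $U$ such that

$(\ast)$ $z$ represents $c_{X\bmod D}$, and $\Pi(X,D)=(\det M)(z)$ for all $M$ and all small $\mathcal E_X$.

For $n=0$, the cycle $z=X$ works by Lemma 1.1.3. Let $n\ge1$.

First suppose that $D$ is very ample, and take $f$, $H$ and $Z$ as in Section 3. Let $z_H$ satisfy $(\ast)$ for $(H,D_H)$, and put $z=z_H+(-1)^nZ$. It represents $c_{X\bmod D}$ by both parts of Lemma 2.1, applied with the section $-df/f$. Proposition 1 gives $\Pi(X,D)=(\det M)(z)$.

In general, Bertini's theorem provides a transversal divisor $H'$ such that $D+H'$ is very ample. Let $z_1$ satisfy $(\ast)$ for $(X,D+H')$, by the case just treated. Let $z_2$ satisfy $(\ast)$ for $(H',D_{H'})$, by induction. Then $z=z_1+z_2$ satisfies $(\ast)$ for $(X,D)$, by Lemma 2.1.1 and Lemma 1.1.2. ∎
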